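\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}
\title[Regularization by branching noise]{Regularization by branching noise:
a uniqueness result for interacting systems}
\author{Claude}
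\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
$\partial_tu^i=\frac12\partial_x^2u^i+\sqrt{\gamma_i(x,u)u^i}\,\dot W^i$,
$i=1,\dots,m$, on the real line. It describes $m$ populations whose branching
rates depend on the local densities of all of them. We prove uniqueness in law
when the rates are bounded, bounded away from zero, and H\"older continuous in
$u$ of any order $\beta>0$. The admissible initial data include all nonnegative
Lipschitz functions with compact support. The noise degenerates wherever one
population is absent, so neither the elliptic theory nor the scalar
Yamada--Watanabe theory applies. We also show that a scheme with step $h$, built
from super-Brownian motions with frozen rates, converges weakly at every order
below $\beta/4$.
\end{abstract}
\maketitle

\section{Introduction}

Super-Brownian motion on the line with branching rate $\gamma>0$ has a continuous
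density. By \cite{KS88,Rei89}, this density solves
\begin{equation}\label{eq:sbm}
 \partial_tu=\tfrac12\partial_x^2u+\sqrt{\gamma u}\,\dot W,
\end{equation}
where $\dot W$ is space-time white noise. The coefficient is not Lipschitz, but
the law of $u$ is unique: distinct families evolve independently, and this
determines the Laplace functional. Independence is lost once the branching rate
of an individual depends on its surroundings. With $m$ types and a local
interaction one obtains
\begin{equation}\label{eq:main}
 \partial_tu^i=\tfrac12\partial_x^2u^i+\sqrt{\gamma_i(x,u)\,u^i}\;\dot W^i,
 \qquad u^i\ge0,\quad i=1,\dots,m,
\end{equation}
where $u=(u^1,\dots,u^m)$ and the white noises $\dot W^i$ are independent.

Our purpose is to prove uniqueness in law for \eqref{eq:main}. When $\R$ is
replaced by finitely many sites, this is the problem of super-Markov chains,
solved in \cite{ABBP02,BP03}. On the line, coefficients of this form are the
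motivating example of Mytnik and Perkins \cite{MP11}, and their theorem does not
reach it. Mueller, Mytnik and Perkins \cite{MMP14} listed uniqueness of any kind
as open for non-constant $\gamma$, even for $m=1$ and smooth $\gamma$.

Three methods are available for heat equations with non-Lipschitz noise. Duality
treats the coefficient $u^p$ with $\frac12<p<1$ \cite{Myt98a} and two mutually
catalytic populations \cite{Myt98b}, but it depends on their exact algebraic
form. The Yamada--Watanabe method gives pathwise uniqueness for one equation
whose coefficient is H\"older continuous of order above $3/4$ \cite{MP11} or
equal to $3/4$ \cite{LXY26a}. The square root is too rough for it. Finally,
uniform ellipticity restores uniqueness in law below $3/4$. Han lowered the
H\"older exponent from $3/4$ \cite{Han22} to $2/3$, including systems
\cite{Han26a}, and then to any positive number \cite{Han26b}. In \eqref{eq:main},
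however, each $u^i$ vanishes outside a random set. Closest to our model is the
recent work of Li, Xiong and Yang \cite{LXY26b} on a single equation with
density-dependent branching noise. We know of no uniqueness theorem for
\eqref{eq:main} with $m\ge2$ and general interacting rates, even smooth ones.
This is the case that we claim as new.

One step of the proof uses an idea from regularization by noise. Song, Ling and Wang
\cite{SLW25}, following \cite{Ger23,BDG}, analyse an Euler scheme for which the
Girsanov theorem is of no help. They freeze the argument of the irregular
coefficient at its conditional expectation given an earlier time. The noise
arriving after that time then absorbs the derivatives that the coefficient cannot
take. We freeze the branching rate in the same way. If $U$ is the value function
of an approximating scheme with rate $G$, the argument has the form
\[
 \text{weak error}\overset{\text{It\^o}}{\lesssim}
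 \sum_i\E\iint|\gamma_i(u)-G_i|\;u^i\,|D_i^2U|\dd x\dd t
 \overset{\text{freezing}}{\lesssim}h^{\beta/4-\eta}.
\]

Two differences matter. First, the Gaussian smoothing of \cite{SLW25} is not
available near the zeros of $u^i$. We use the smoothing of the Poisson
cloud of surviving families. Second, freezing on the whole line would create
errors far from the point of differentiation. We freeze only in a parabolic
neighbourhood of that point, where the finite propagation of branching
populations decouples a perturbation from the interaction outside.

Several other ingredients are classical. Perturbing the Kolmogorov equation goes
back to Stroock and Varadhan \cite{SV79}; see \cite{BP12} for heat equations with
non-local coefficients. Cluster decompositions were used to differentiate
finite-dimensional branching semigroups in \cite{BP03,DP06}. The decomposition at
the most recent common ancestor is in the spirit of \cite{DP91}, and the
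propagation estimate is a version of one in \cite{DIP89}. We make no claim of
priority for local freezing in the elliptic setting.

\subsection*{Organization of the paper}
Section~\ref{sec:main} defines the scheme and states the results.
Section~\ref{sec:tools} contains estimates for branching processes and the
Poisson smoothing lemma. The convergence rate is proved in
Section~\ref{sec:rate}, and uniqueness in Section~\ref{sec:uniq}. Two auxiliary
proofs are deferred to Appendix~\ref{app}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Preliminaries}
Let $\cM$ be the space of finite measures on $\R$ with the weak topology. We write
$|\mu|$ for the total mass and $\la\mu,g\ra$ for the integral. For $\mu\in\cM^m$
and $g=(g_i)$ we set $\la\mu,g\ra=\sum_i\la\mu_i,g_i\ra$. If $\nu\in\cM$, then
$\nu e_i\in\cM^m$ has $i$-th component $\nu$ and all other components zero. Let
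$p_t(z)=(2\pi t)^{-1/2}e^{-z^2/2t}$, and let $P_t$ be convolution with $p_t$. We
use the difference operator $\Delta_\nu\Phi(\mu)=\Phi(\mu+\nu)-\Phi(\mu)$.

Fix $0<\lambda\le\Lambda$. A \emph{rate} is a predictable field $\Gamma(r,z)$ with
values in $[\lambda,\Lambda]^m$. A \emph{branching process} with rate $\Gamma$,
started at time $s$, is a continuous adapted $\cM^m$-valued process $X$ such that,
for $\phi\in C_b^2(\R)$,
\[
 M^i_t(\phi)=\la X^i_t,\phi\ra-\la X^i_s,\phi\ra
 -\tfrac12\int_s^t\la X^i_r,\phi''\ra\dd r
\]
are continuous local martingales with
$\mathrm d[M^i(\phi),M^{i'}(\psi)]_r=\one_{i=i'}\la X_r^i,\Gamma_i\phi\psi\ra\dd r$.
A \emph{solution} of \eqref{eq:main} is a nonnegative, jointly continuous, adapted
field $u$ such that $u_t(z)\dd z$ is a branching process with rate
$\gamma(z,u_t(z))$. This is the usual weak formulation.

We recall standard facts from \cite[Section II.5]{Per02} and
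\cite[Chapters 2, 5, 7]{Li11}. The $M^i$ extend to orthogonal martingale measures.
For bounded Borel $g$, the process $r\mapsto\la X^i_r,P_{t-r}g\ra$ is a continuous
martingale with bracket $\int\la X_r^i,\Gamma_i(P_{t-r}g)^2\ra\dd r$. Let $G$ be a
deterministic rate; these will always be piecewise constant in time. For bounded
Borel $g_i\ge0$, let $V$ be the bounded nonnegative solution of
\begin{equation}\label{eq:loglap}
 V^i_r=P_{t-r}g_i-\tfrac12\int_r^tP_{a-r}\big(G_i(a)(V^i_a)^2\big)\dd a .
\end{equation}
By the stochastic Fubini theorem and It\^o's formula, for any branching process
$X$ with rate $\Gamma$,
\begin{equation}\label{eq:ito}
 e^{-\la X_r,V_r\ra}-\tfrac12\sum_i\int_s^re^{-\la X_a,V_a\ra}
 \big\la X^i_a,(\Gamma_i-G_i)(V^i_a)^2\big\ra\dd a
 \quad\text{is a martingale.}
\end{equation}
A branching process with deterministic rate $G$ exists from every initial measure,
and \eqref{eq:ito} determines its law. We call it \emph{super-Brownian motion}
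(SBM). It is Markov and its types are independent. It has the branching property:
the SBM from $\mu+\nu$ is the sum of independent SBMs from $\mu$ and $\nu$.

We now define the scheme. Let $h\in\{4^{-1},4^{-2},\dots\}$, $\ell=\sqrt h$ and
$t_j=jh$. A \emph{cell} is an interval $[q\ell,(q+1)\ell)$ with $q\in\mathbb Z$.
It is \emph{active} if it lies in $[-1/h,1/h]$. An \emph{observation} of
$\mu\in\cM^m$ is a family $n$ of independent variables
\[
 n^i(c)\sim\operatorname{Binomial}\big(h^{-2},\,1-e^{-h\mu_i(c)}\big),
 \qquad c\text{ active},\quad i=1,\dots,m.
\]
Equivalently, take a Poisson sample with intensity $\mu_i/h$, give its points
independent uniform labels in $\{1,\dots,h^{-2}\}$, and count the distinct labels
in $c$. The vector $\ell n(c)$ estimates the density $\mu(c)/\ell$. Set
$\Gamma[n](z)=\gamma(z,\ell n(c))$ if $z$ lies in the active cell $c$, and
$\Gamma[n](z)=(\lambda,\dots,\lambda)$ otherwise.

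Let $s\ge0$ and $k=\lceil s/h\rceil$. The scheme starts at time $s$ from $\mu$, and
a deterministic rate $\Gamma$ is prescribed on $[s,t_{k+1}]$. At each time $t_j$
with $j\ge k$ it takes an observation $n_j$ of its current value. It evolves as an
SBM with the rate
\begin{equation}\label{eq:G}
 G=\Gamma\ \text{ on }[s,t_{k+1}],\qquad
 G=\Gamma[n_j]\ \text{ on }(t_{j+1},t_{j+2}],\quad j\ge k.
\end{equation}
The delay of one step plays the role of the shifted conditioning in
\cite{Ger23,SLW25}. Given a multiple $T$ of $h$ and bounded Borel functions
$f_i\ge0$, let
\[
 U(s,\mu,\Gamma)=\E e^{-\la X_T,f\ra},\qquad 0\le s\le T,
\]
where $X$ is the scheme. We write $U^h(s,\mu)$ when all components of $\Gamma$
equal $\lambda$.

In the proofs, $\eps>0$ is a small parameter, $L$ is any number in
$[h^{-\eps},h^{-1/20}]$, and $h$ is sufficiently small. All times lie in
$[0,T+1]$. Constants in $\lesssim$ may depend on $\eps$, on other fixed exponents,
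on $T$ and $\|f\|_\infty$, and on the data of Assumption~\ref{ass} below. They do
not depend on $h$ or $L$. A quantity is $O(h^\infty)$ if it is $\lesssim h^N$ for
every $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has probability $O(h^\infty)$.

\subsection{Main results}
\begin{assumption}\label{ass}
The map $\gamma:\R\times[0,\infty)^m\to[\lambda,\Lambda]^m$ is Borel. For some
$\beta\in(0,1]$ and $C_\gamma<\infty$,
\[
 |\gamma(x,a)-\gamma(x,a')|\le C_\gamma|a-a'|^\beta
 \quad\text{for all }x,a,a'.
\]
The initial data satisfy $u^i_0\ge0$ and $\int e^{|x|}u_0^i(x)\dd x<\infty$. Each
$\sqrt{u^i_0}$ is bounded and H\"older continuous of every order below $1/2$.
\end{assumption}

Nonnegative Lipschitz functions with compact support are admissible. Existence of
solutions is obtained by the classical compactness method, see \cite{Shi94,DP98},
and is not our concern here. The first result compares an arbitrary solution with
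the scheme.

\begin{theorem}\label{thm:rate}
Suppose Assumption~\ref{ass} holds, and let $u$ be any solution of
\eqref{eq:main} on $[0,T]$, with filtration $(\cF_t)$. For every $\eta>0$ and all
bounded Borel $f_i\ge0$ there is a constant $C$ such that
\begin{equation}\label{eq:rate}
 \E\Big|\E\big[e^{-\la u_T,f\ra}\,\big|\,\cF_s\big]-U^h(s,u_s)\Big|
 \le Ch^{\beta/4-\eta}
\end{equation}
whenever $s\le T$ are multiples of $h$.
\end{theorem}

\begin{remark}
For $s=0$ this is a weak error estimate for the scheme. We do not claim that the
order $\beta/4$ is optimal.
\end{remark}

The second result is uniqueness. It also allows density-dependent growth and
competition.

\begin{theorem}\label{thm:uniq}
Suppose Assumption~\ref{ass} holds. Then any two solutions of \eqref{eq:main} with
initial value $u_0$ have the same law on $C([0,\infty)\times\R;\R^m)$. The same is
true if a drift $b_i(x,u)u^i$, with $b_i$ bounded and Borel, is added to the $i$-th
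equation.
\end{theorem}

\begin{remark}
No monotonicity or symmetry is imposed on $\gamma$. For example, the theorem
covers the cyclic interaction $\gamma_i(u)=\lambda+\min(u^{i+1},1)$, with indices
modulo $m$. The lower bound $\lambda>0$ is used throughout. Our result therefore
does not settle the purely catalytic case $\gamma_i(u)=u^{i+1}$ of \cite{FX01}.
Nor does it address pathwise uniqueness, or merely continuous initial data.
\end{remark}

\noindent\textbf{Idea of the analysis.}
\begin{enumerate}
\item (Convergence) The rates of the solution and of the scheme differ by about
$h^{\beta/4}$. It is therefore enough to show that $u^i(x)D_i^2U(x)$ grows more
slowly than every power of $1/h$. Here $D_i^2U(x)$ is the second derivative under
the addition of mass of type $i$ at $x$. The weight $u^i(x)$ is essential.

To estimate it at time $s$, we replace $\gamma(u_t(z))$ by
$\gamma(\E[u_t(z)\,|\,\cF_s])$ for $|z-x|$ up to about $\sqrt{t-s}$. Consider the
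error of this replacement at parabolic distance $\varrho$ from $(s,x)$. The region
has volume $\varrho^3$, and the rate changes there by $\varrho^{\beta/2}$. Two
derivatives of the law at that distance cost $\varrho^{-3}/u^i(x)$. The powers
$\varrho^{\pm3}$ cancel, and the remaining factor $\varrho^{\beta/2}$ lets us
close the estimate.

\item (Uniqueness) The function $U^h$ does not depend on the solution. Hence
\eqref{eq:rate} identifies the conditional law of $u_T$ given the past, and
induction gives all finite-dimensional distributions.
\end{enumerate}

\section{Auxiliary tools}\label{sec:tools}

\subsection{Branching processes with predictable rates}
The first two lemmas hold for every rate with values in $[\lambda,\Lambda]^m$.

\begin{lemma}\label{lem:conc}
Let $X$ be a branching process, let $t'<t$, and let $g\ge0$ be bounded and Borel.
Put $B=\frac\Lambda2\int_0^{t-t'}\|P_rg\|_\infty\dd r$. Then, for $y>0$,
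\[
 \PP\Big(\big|\la X^i_t,g\ra^{1/2}-\la X^i_{t'},P_{t-t'}g\ra^{1/2}\big|\ge y
 \,\Big|\,\cF_{t'}\Big)\le2e^{-y^2/B}.
\]
Moreover, $B\le\Lambda\sqrt{t-t'}$ if $g$ is a probability density, and
$B\le\Lambda(t-t')$ if $g=1$.
\end{lemma}

\begin{proof}
Let $N_r=\la X^i_r,P_{t-r}g\ra$ and $a_r=\|P_{t-r}g\|_\infty$, so that
$\mathrm d[N]_r\le\Lambda a_rN_r\dd r$. For $0\ne\vartheta<1/B$ define
$\vartheta_r$ by $1/\vartheta_r=1/\vartheta-\frac\Lambda2\int_r^ta_{r'}\dd r'$.
Then $\vartheta_r'=-\frac\Lambda2a_r\vartheta_r^2$, and $e^{\vartheta_rN_r}$ is a
nonnegative local supermartingale. Thus
\[
 \E[e^{\vartheta N_t}\,|\,\cF_{t'}]
 \le\exp\big(\vartheta N_{t'}/(1-\vartheta B)\big).
\]
We may assume $N_{t'}>0$, since otherwise $N_t=0$. Given $A>0$, choose $\vartheta$
with $1-\vartheta B=(N_{t'}/A)^{1/2}$. By Markov's inequality, each of the events
$\{N_t\ge A>N_{t'}\}$ and $\{N_t\le A<N_{t'}\}$ has conditional probability at most
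$\exp(-(\sqrt A-\sqrt{N_{t'}})^2/B)$. The case $A=0$ follows by a limit. The bound
on $B$ for densities follows from $\|P_rg\|_\infty\le(2\pi r)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:prop}
Let $Y$ be a one-type branching process started at time $0$ from a measure $\nu$
carried by $[x-a,x+a]$. If $y\ge\sqrt t>0$, then
\[
 \PP\big(Y_r\text{ is not carried by }[x-a-y,x+a+y]\text{ for some }r\le t\big)
 \lesssim|\nu|\,t^{-1}e^{-y/\sqrt t}.
\]
\end{lemma}

The proof is in Appendix~\ref{app}. Next we describe the states on which the value
function will be estimated. Put $r_0=h^3$. The \emph{profile} of $\mu\in\cM^m$ is
the function $v^\mu_i=P_{r_0}\mu_i$.

\begin{definition}
A measure $\mu\in\cM^m$ is \emph{$L$-regular} if, for all $i,z,z'$,
\[
 \la\mu_i,e^{|\cdot|}\ra\le e^L,\qquad v^\mu_i(z)\le L,\qquad
 v^\mu_i(z)\le L\big(v^\mu_i(z')+|z-z'|+\ell\big).
\]
\end{definition}

The first two conditions imply $|\mu_i|\lesssim L^2$. For any $\mu$, if $z$ lies in
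an interval $I_0$ of length $\sqrt{r_0}$, then
$v^\mu_i(z)\gtrsim\mu_i(I_0)/\sqrt{r_0}$. Covering by such intervals shows that,
for every interval $I$ of length $|I|\ge\sqrt{r_0}$,
\begin{equation}\label{eq:cover}
 \mu_i(I)\lesssim|I|\,\|v^\mu_i\|_\infty,\qquad
 \int_I\frac{\mu_i(\mathrm dz)}{v^\mu_i(z)}\lesssim|I|.
\end{equation}

\begin{lemma}\label{lem:reg}
Let $X$ be a branching process started at time $s$ from a $3L$-regular measure, and
let $v_{t,i}$ be the profile of $X^i_t$. For fixed $s\le t'\le t$, the following
hold w.o.p., uniformly in the process and in the times:
\begin{enumerate}
\item[(i)] $|X^i_t|\lesssim L^2$ and
$\|\sqrt{v_{t,i}}-\sqrt{P_{t-t'}v_{t',i}}\|_\infty\le L(t-t'+h)^{1/4}$ for all $i$;
\item[(ii)] $X_t$ is $L^5$-regular.
\end{enumerate}
\end{lemma}

This is also proved in Appendix~\ref{app}. We record the accuracy of an
observation. Let $c$ be active and $a=\mu_i(c)/\ell$. The mean of $\ell n^i(c)$ is
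$a+O(\ell^3a^2)$. By Bernstein's inequality, $\ell n^i(c)$ deviates from its mean
by at most $L(\sqrt{a\ell}+\ell)$ w.o.p. Hence
\begin{equation}\label{eq:obs}
 a\lesssim L^2\quad\Longrightarrow\quad
 |\ell n^i(c)-a|\lesssim L^2\ell^{1/2}\quad\text{w.o.p.}
\end{equation}

\subsection{Poisson smoothing}
Let $\Pi_\zeta$ be a Poisson process with finite intensity $\zeta$ on a space $S$.
Let $|\Psi|\le1$, and put $D_\omega\Psi(\Pi)=\Psi(\Pi+\delta_\omega)-\Psi(\Pi)$. We
use the perturbation formula and the second-order term of the Fock space identity
\cite[Chapters 18, 19]{LP18}. For any finite measure $\zeta'$, they give
\begin{gather}
 \frac{\mathrm d}{\mathrm da}\E\Psi(\Pi_{\zeta+a\zeta'})
 =\int\E D_\omega\Psi(\Pi_{\zeta+a\zeta'})\,\zeta'(\mathrm d\omega),
 \label{eq:pert}\\
 \iint\big(\E D_\omega D_{\omega'}\Psi(\Pi_\zeta)\big)^2
 \zeta(\mathrm d\omega)\zeta(\mathrm d\omega')\le2.\label{eq:fock}
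\end{gather}
The next lemma is our substitute for Gaussian heat kernel estimates.

\begin{lemma}\label{lem:poisson}
Let $h\le t\le2$, and let $Y$ be a one-type SBM on $[0,t]$ with a deterministic
rate, started from $\mu\in\cM$. Let $\Phi(\mu)=\E\Psi(Y_t)$ with $|\Psi|\le1$. If
$t=h$, we allow $\Psi$ to depend also on the cells and labels of an independent
Poisson sample with intensity $\mu/h$.
\begin{enumerate}
\item[(a)] For $p\le3$,
$|\Delta_{\nu_1}\cdots\Delta_{\nu_p}\Phi(\mu)|\lesssim t^{-p}|\nu_1|\cdots|\nu_p|$.
\item[(b)] Suppose that $|\mu|\le1/h$ and $\rho\ge\ell$, and that $P_r\mu\ge\rho$
on an interval $I$ for all $r\in[r_0,t]$. If $\nu,\nu'$ are carried by the points
$y$ with $[y-L\sqrt t,y+L\sqrt t]\subset I$, then
\[
 |\Delta_\nu\Delta_{\nu'}\Phi(\mu)|
 \lesssim|\nu|\,|\nu'|\,\big(\rho^{-1}t^{-3/2}+1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a Poisson representation.}
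Denote the rate by $G$, and let $V^g$ solve \eqref{eq:loglap}. Comparison with the
constant rate $\lambda$ gives $V^g_r\le2/(\lambda(t-r))$. Let $\bar V_r$ be the
increasing limit of $V_r^g$ as the constant function $g$ tends to infinity. By the
canonical representation of infinitely divisible random measures
\cite[Chapter 1]{Li11},
\[
 V^g_r(z)=\int\big(1-e^{-\la\xi,g\ra}\big)N_r(z,\mathrm d\xi),\qquad r<t.
\]
Here $N_r(z,\cdot)$ is a measure on $\cM\setminus\{0\}$ of mass $\bar V_r(z)$.
There is no deterministic part, because $\bar V_r<\infty$.

The function $H_r=\bar V_r-V_r^g$ is the Laplace transform of $N_r$. Both $\bar V$
and $V^g$ solve \eqref{eq:loglap} on $[0,t/2]$, with their own values at $t/2$ as
terminal data. Subtracting the equations gives
\[
 H_r=P_{t/2-r}H_{t/2}
 +\int_r^{t/2}P_{a-r}\big(-G\bar V_aH_a+\tfrac12GH_a^2\big)\dd a.
\]
Let $\tilde p_r(y,z)$ be the transition density from time $0$ to time $r\le t/2$ of
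Brownian motion killed at rate $G\bar V$. This rate is at most
$4\Lambda/(\lambda t)$, so
\begin{equation}\label{eq:killed}
 e^{-2\Lambda/\lambda}p_r(y-z)\le\tilde p_r(y,z)\le p_r(y-z).
\end{equation}
We apply the Feynman--Kac formula and invert the Laplace transforms. With $*$
denoting convolution on $\cM$, we obtain
\[
 N_0(y,\cdot)=\int\tilde p_{t/2}(y,z)N_{t/2}(z,\cdot)\dd z
 +\tfrac12\int_0^{t/2}\!\!\int\tilde p_r(y,z)G(r,z)N_r(z,\cdot)^{*2}\dd z\dd r.
\]
On $S=(0,t/2]\times\R$ define the kernel
\[
 \pi(y,\mathrm dr\,\mathrm dz)=\tilde p_r(y,z)
 \Big(\bar V_{t/2}(z)\delta_{t/2}(\mathrm dr)
 +\tfrac12G(r,z)\bar V_r(z)^2\dd r\Big)\dd z.
\]
Then $Y_t$ is the sum of independent marks attached to a Poisson process with
intensity $\mu\pi=\int\mu(\mathrm dy)\pi(y,\cdot)$. The law of a mark depends only
on its point in $S$.

If the additional sample is present, we adjoin the cells to $S$ and put
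$\pi(y,\{c\})=\one_c(y)/h$; the labels are then marks. Averaging over all marks
gives $\Phi(\mu)=\E\bar\Psi(\Pi_{\mu\pi})$ with $|\bar\Psi|\le1$. Also
$\pi(y,S)\lesssim1/t$. Repeated use of \eqref{eq:pert} proves (a).

\emph{Step 2: proof of (b).}
Let $S'$ consist of the points $(r,z)$ with $r\ge r_0$ and $z\in I$, together with
the adjoined cells, if any. Let $y$ be as in (b). Then
\begin{equation}\label{eq:rest}
 \pi(y,S\setminus S')\lesssim r_0t^{-2}+t^{-1}e^{-L^2}\lesssim h.
\end{equation}
By \eqref{eq:killed}, $\int\tilde p_r(y',z)\mu(\mathrm dy')\gtrsim\rho$ for
$(r,z)\in S'$. Moreover, the cell $c$ containing $y$ satisfies
$\mu(c)\ge\rho\ell/2-O(h^\infty)\ge\rho\ell/4$. To see this, integrate
$P_{r_0}\mu\ge\rho$ over the middle half of $c$. Since
$\int p_r^2\dd z\lesssim r^{-1/2}$, it follows that
\begin{equation}\label{eq:chi}
 \int_{S'}\Big(\frac{\mathrm d\pi(y,\cdot)}{\mathrm d(\mu\pi)}\Big)^2\dd(\mu\pi)
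 \lesssim\frac1\rho\Big(t^{-3/2}+t^{-2}\int_0^tr^{-1/2}\dd r\Big)
 +\frac{\one_{t=h}}{h\rho\ell}\lesssim\frac{t^{-3/2}}\rho .
\end{equation}
This bound persists when $\mu$ is increased. By \eqref{eq:pert},
$\Delta_\nu\Delta_{\nu'}\Phi(\mu)$ equals
\[
 \int_0^1\!\!\int_0^1\!\!\iint
 \E D_\omega D_{\omega'}\bar\Psi\big(\Pi_{(\mu+a\nu+a'\nu')\pi}\big)\,
 (\nu\pi)(\mathrm d\omega)\,(\nu'\pi)(\mathrm d\omega')\dd a\dd a'.
\]
On $S'\times S'$ we use the Cauchy--Schwarz inequality, \eqref{eq:fock}, and
\eqref{eq:chi} together with Minkowski's inequality in $y$. This part is
$\lesssim|\nu||\nu'|\rho^{-1}t^{-3/2}$. By \eqref{eq:rest}, the remaining part is
$\lesssim|\nu||\nu'|h/t\le|\nu||\nu'|$.
\end{proof}

\section{Weak convergence rate}\label{sec:rate}

This section proves Theorem~\ref{thm:rate}. We write
\[
 D_i^2U(s,\mu,\Gamma)(z)
 =\frac{\mathrm d^2}{\mathrm da^2}U(s,\mu+a\delta_ze_i,\Gamma)\Big|_{a=0}.
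\]
A branching process $X$ is \emph{observed} if, at each time $t_j$, an observation
$n_j$ of $X_{t_j}$ is drawn with fresh randomness and added to the filtration.
Every branching process can be observed on an extension of its probability space.
Given $\Gamma$, formula \eqref{eq:G} then defines a rate $G$, which need not be the
rate of $X$. In $U(r,X_r,G)$ only the restriction of $G$ to
$[r,t_{\lceil r/h\rceil+1}]$ is used. This restriction is determined by $\Gamma$ and
the observations made before time $r$.

\begin{lemma}\label{lem:U}
Put $\theta=h^4$. Uniformly in $s,\mu,\Gamma,i$ and $x$,
\begin{equation}\label{eq:crude}
 |D_i^2U(x)|\lesssim h^{-2},\qquad
 \big|D_i^2U(x)-\theta^{-2}\Delta_{\theta\delta_xe_i}^2U\big|\lesssim h.
\end{equation}
Let $X$ be an observed branching process with rate $\tilde\Gamma$, started at time
$s$, and let $s\le t_J\le T$. Then
\begin{equation}\label{eq:error}
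 \E^sU(t_J,X_{t_J},G)-U(s,X_s,\Gamma)
 =\frac12\sum_i\E^s\int_s^{t_J}
 \big\la X_r^i,(\tilde\Gamma_i-G_i)D_i^2U(r,X_r,G)\big\ra\dd r.
\end{equation}
Here $\E^s$ denotes conditioning on the past at time $s$, before any observation at
that time.
\end{lemma}

\begin{proof}
There are finitely many possible observations. The probability of each is a finite
linear combination of functions $e^{-\la\mu,g\ra}$ with bounded $g\ge0$. Backward
induction shows that, for $r\in(t_{j-1},t_j]$,
\[
 U(r,\mu,G)=\sum_qA_q\,e^{-\la\mu,V^q_r\ra}.
\]
The sum is finite, and each $V^q$ solves \eqref{eq:loglap} with rate $G$. In
particular all derivatives in the directions $\delta_ze_i$ exist. At $r=t_{j-1}$,
the right-hand side is the value after the observation $n_{j-1}$. Its average over
that observation is $U(t_{j-1},\mu,G)$. Applying \eqref{eq:ito} on each step and
summing gives \eqref{eq:error}.

For $p\le3$ and $\nu_1,\dots,\nu_p\in\cM$, we claim that
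\begin{equation}\label{eq:diff}
 |\Delta_{\nu_1e_i}\cdots\Delta_{\nu_pe_i}U(s,\mu,\Gamma)|
 \lesssim h^{-p}|\nu_1|\cdots|\nu_p|.
\end{equation}
For $s=T$ this is immediate. For $s=t_k<T$, $U$ is the expectation of a bounded
function of $n_k$ and $X_{t_{k+1}}$. Lemma~\ref{lem:poisson}(a) applies after
averaging over the other types. For $s<t_k$, the branching property replaces each
$\nu_q$ by the value at time $t_k$ of an independent SBM, whose expected mass is
$|\nu_q|$. This proves \eqref{eq:diff}. The cases $p=2$ and $p=3$ give
\eqref{eq:crude}.
\end{proof}

The quantity to be estimated is
\[
 K(L)=\sup v^\mu_i(x)\,\big|D_i^2U(s,\mu,\Gamma)(x)\big|.
\]
The supremum runs over $s\le T$, all prescribed rates $\Gamma$, all $L$-regular
$\mu$, all types $i$, and $|x|\le2L$. By \eqref{eq:crude}, $K(L)\lesssim Lh^{-2}$.
The central estimate improves this as follows.

\begin{proposition}\label{prop:K}
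For every $\eta>0$ there is $\eps_0>0$ such that $K(h^{-\eps})\lesssim h^{-\eta}$
whenever $0<\eps\le\eps_0$.
\end{proposition}

To prove it, fix $s,\Gamma,\mu,i,x$ as in the supremum. Let $k=\lceil s/h\rceil$
and $v=v^\mu_i$. For $j\ge k$ put
\[
 \varrho_j=(t_j-s+h)^{1/2},\qquad I(a)=[x-a,x+a],
\]
and let $Q_j$ be the union of the cells that meet $I(8L\varrho_j)$. These cells are
active. Define the deterministic rate $\Gamma^*$ to be $\Gamma$ on $[s,t_{k+1}]$.
For $r\in(t_{j+1},t_{j+2}]$ and $z$ in a cell $c$, set
\[
 \Gamma^*(r,z)=\gamma\big(z,\bar a_j(c)\big),\qquad
 \bar a_j(c)=\big(\ell^{-1}\la\mu_{i'},P_{t_j-s}\one_c\ra\big)_{i'\le m}.
\]
Thus $\bar a_j(c)$ is the expectation of the cell average at time $t_j$, given the
state $\mu$ at time $s$.

The \emph{frozen process} is defined like the scheme, with one change. On
$(t_{j+1},t_{j+2}]$ it uses the rate $\Gamma^*$ on $Q_j$ and the rate $\Gamma[n_j]$
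off $Q_j$. Observations are still made in all active cells, but $n_j$ affects the
evolution only through the cells outside $Q_j$. The \emph{state} of a frozen process
$Z$ at time $t_l$ consists of $Z_{t_l}$ and the rate for $(t_l,t_{l+1}]$. These
states form a Markov chain. The objects $\Gamma^*$ and $Q_j$ remain fixed when we
vary the initial measure.

Let us first show that mass added inside the frozen region evolves independently.

\begin{lemma}\label{lem:dec}
Let $\sigma$ be $s$ or a grid time after $s$, and let $t'\ge\sigma$ be a grid time.
Let $Z'$ be a frozen process started at time $\sigma$ from a state with measure
$\mu'$. Let $Y$ be an independent one-type SBM with rate $\Gamma_i^*$, started at
time $\sigma$ from $\nu$. Call $Y$ \emph{confined} if $Y_r$ is carried by
$I(8L\varrho_j)$ whenever $j\ge k$ and $r\in[\sigma,t']\cap[t_j,t_{j+2})$.

Then there is a frozen process $Z$, started from $\mu'+\nu e_i$ with the same
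initial rate, with the following property. On the event that $Y$ is confined,
$Z=Z'+Ye_i$ on $[\sigma,t']$, and $Z$ and $Z'$ have the same rate up to time $t'+h$.
\end{lemma}

\begin{proof}
Set $Z=Z'+Ye_i$ until confinement first fails, or until $t'$ if it does not fail.
Up to that time, $Y$ is carried by the set where the rate of $Z'$ equals
$\Gamma^*$. By independence, $Z$ is then a branching process with the rate of $Z'$.

If confinement has held on $[\sigma,t_j]$, then $Z_{t_j}=Z'_{t_j}$ off $Q_j$. We
use the observation of $Z'$ in the cells off $Q_j$, and draw a fresh observation of
$Z_{t_j}$ in the cells of $Q_j$. The resulting future rate is the one used by $Z'$.

Afterwards, continue $Z$ with fresh randomness according to the frozen dynamics. We
obtain an observed branching process whose rate on each step is the one dictated by
its observations. By \eqref{eq:ito}, it has the law of the frozen process.
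\end{proof}

For $a\in\{0,1,2\}$, let $\E_a$ denote expectation for the frozen process started
at time $s$ from $\mu+a\theta\delta_xe_i$. These three measures are $3L$-regular,
because $\theta r_0^{-1/2}=h^{5/2}$ and $|x|\le2L$. Put
$\E^{(2)}=\E_2-2\E_1+\E_0$.

Let $Y,Y'$ be SBMs with rate $\Gamma_i^*$, started at time $s$ from
$\theta\delta_x$, independent of each other and of the frozen process $Z$ started
from $\mu$. Apply Lemma~\ref{lem:prop} with time horizon $2\varrho_j^2$ and take a
union bound over $j$. It shows that $Y$ and $Y'$ are confined w.o.p. Let $\Phi$ be
a function of the state at a grid time $\sigma\ge s$, with $|\Phi|\le1$.
Lemma~\ref{lem:dec} and the branching property give
\begin{equation}\label{eq:second}
 \E^{(2)}\Phi
 =\E\big[\Delta_{Y_\sigma e_i}\Delta_{Y'_\sigma e_i}\Phi(Z_\sigma)\big]
 +O(h^\infty).
\end{equation}
The rate component of the state is that of $Z$ in all four terms on the right, and
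we suppress it. Note that $\E[|Y_\sigma||Y'_\sigma|]=\theta^2$.

We now estimate the cost of two derivatives at parabolic distance $\varrho_j$.

\begin{lemma}\label{lem:smooth}
Let $j\ge k$ with $\varrho_j^2\le2$. Let $\Xi$ be a measurable function of $n_j$,
$n_{j+1}$ and the path of the frozen process on $[t_{j+1},t_{j+2}]$, with
$|\Xi|\le1$. Then
\[
 v(x)\,|\E^{(2)}\Xi|\lesssim L^3\theta^2\varrho_j^{-3}.
\]
\end{lemma}

\begin{proof}
Write $\varrho=\varrho_j$, and put
\[
 l=\lfloor(k+j)/2\rfloor,\qquad\sigma=t_l,\qquad t'=\max(t_j,t_{k+1}).
\]
Since $h\le\varrho_k^2<2h$, we have
\begin{equation}\label{eq:geom}
 \max(h,\varrho^2/6)\le t'-\sigma\le\varrho^2,\qquad
 \varrho_{j'}\ge\varrho/2\quad\text{for all }j'\ge\max(l-1,k).
\end{equation}
Let $\Phi$ be the conditional expectation of $\Xi$ given the state at time
$\sigma$. We use \eqref{eq:second} with this $\Phi$. By Lemmas~\ref{lem:conc},
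\ref{lem:prop} and~\ref{lem:reg}, the following hold w.o.p.:
\begin{itemize}
\item $Y_\sigma$ and $Y'_\sigma$ are carried by $I(L\varrho)$ and have mass at most
$L$;
\item $|Z_\sigma^i|\lesssim L^2$;
\item the profile $v_\sigma$ of $Z^i_\sigma$ satisfies
$\sqrt{v_\sigma}\ge\sqrt{P_{\sigma-s}v}-L\varrho^{1/2}$ everywhere.
\end{itemize}
The complement of this event contributes $O(h^\infty)$. On the event, fix the
values of the three processes at time $\sigma$. Write $Z_\sigma=\mu'+\mu''e_i$,
where $\mu''$ is the restriction of $Z^i_\sigma$ to $I(3L\varrho)$.

\emph{Step 1: reduction to an SBM.}
Let $\nu$ be one of $0$, $Y_\sigma$, $Y'_\sigma$, $Y_\sigma+Y'_\sigma$. Let $Y''$ be
an SBM with rate $\Gamma_i^*$ started at time $\sigma$ from $\mu''+\nu$. By
Lemma~\ref{lem:prop}, it stays in $I(4L\varrho)$ until time $t'$ w.o.p. By
\eqref{eq:geom}, it is then confined.

Suppose $j>k$, so that $t'=t_j$. The conditional expectation of $\Xi$ given the past
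at time $t'$, before the observation, is a function of the state at that time.
Apply Lemma~\ref{lem:dec} with $Z'$ started from $\mu'$, and average over $Z'$. We
obtain
\begin{equation}\label{eq:reduce}
 \Phi(Z_\sigma+\nu e_i)=\tilde\Phi(\mu''+\nu)+O(h^\infty),\qquad
 \tilde\Phi(\mu''+\nu)=\E\Psi(Y''_{t'}).
\end{equation}
Here $|\Psi|\le1$, and $\Psi$ does not depend on $\nu$.

Suppose $j=k$, so that $\sigma=t_k$ and $t'=t_{k+1}$. The rate on this step is
deterministic, and the branching property is exact. The observation $n_k$ is a
function of the superposition of two independent labelled Poisson samples, from
$\mu'$ and from $(\mu''+\nu)e_i$. Hence \eqref{eq:reduce} holds again, with $\Psi$
depending also on the second sample. In both cases Lemma~\ref{lem:poisson} applies
to $\tilde\Phi$, with $t=t'-\sigma$.

\emph{Step 2: small density.}
If $v(x)<16L^3\varrho$, then Lemma~\ref{lem:poisson}(a) gives
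\begin{equation}\label{eq:both}
 v(x)\,\big|\Delta_{Y_\sigma}\Delta_{Y'_\sigma}\tilde\Phi(\mu'')\big|
 \lesssim L^3\varrho^{-3}\,|Y_\sigma|\,|Y'_\sigma|.
\end{equation}

\emph{Step 3: large density.}
Suppose $v(x)\ge16L^3\varrho$. Regularity of $\mu$ gives
$v(z)\ge v(x)/L-|z-x|-\ell$ for all $z$. Hence
$P_{\sigma-s}v\ge v(x)/L-5L\varrho$ on $I(3L\varrho)$. On that interval we therefore
have
\[
 v_\sigma\ge\tfrac12P_{\sigma-s}v-L^2\varrho\ge\frac{v(x)}{4L}.
\]
Let $z\in I(2L\varrho)$ and $r_0\le r\le\varrho^2$. Then
$P_rZ^i_\sigma(z)=P_{r-r_0}v_\sigma(z)$. The mass of $Z^i_\sigma$ outside
$I(3L\varrho)$ contributes $O(h^\infty)$ to this quantity. It follows that
\[
 P_r\mu''(z)\ge\rho:=\frac{v(x)}{8L}\ge\ell.
\]
Apply Lemma~\ref{lem:poisson}(b) with $I=I(2L\varrho)$. Since $v(x)\le L$, we obtain
\eqref{eq:both} in this case too.

Taking expectations in \eqref{eq:both} and using \eqref{eq:second} and
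\eqref{eq:reduce} proves the lemma. The errors $O(h^\infty)$ are absorbed because
$\theta^2=h^8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $\kappa\in(0,1)$ and $\tau=h^\kappa$. We first prove the recursion
\begin{equation}\label{eq:rec}
 K(L)\lesssim L^3\tau^{-3/2}+L^7\tau^{\beta/4}K(L^5).
\end{equation}
Let $t_J$ be the smaller of $T$ and the first grid time not less than $s+\tau$. We
apply \eqref{eq:error} to the three frozen processes. Their rate differs from $G$
only on the sets $(t_{j+1},t_{j+2}]\times Q_j$. Thus
\begin{equation}\label{eq:duh}
 \Delta^2_{\theta\delta_xe_i}U(s,\mu,\Gamma)
 =\E^{(2)}U(t_J,Z_{t_J},G)-\sum_{j=k}^{J-2}\E^{(2)}\Xi_j,
\end{equation}
where
\[
 \Xi_j=\frac12\sum_{i'}\int_{t_{j+1}}^{t_{j+2}}
 \big\la Z^{i'}_r,\one_{Q_j}(\Gamma^*_{i'}-G_{i'})
 D_{i'}^2U(r,Z_r,G)\big\ra\dd r.
\]

\emph{The terminal term.}
Suppose $t_J\ge s+\tau$. Then $J-1\ge k$ and
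$\varrho_{J-1}^2=t_J-s\in[\tau,2\tau]$. The variable $U(t_J,Z_{t_J},G)$ is a
function of $n_{J-1}$ and $Z_{t_J}$. Lemma~\ref{lem:smooth} with $j=J-1$ gives
\begin{equation}\label{eq:term}
 v(x)\,\big|\E^{(2)}U(t_J,Z_{t_J},G)\big|\lesssim L^3\theta^2\tau^{-3/2}.
\end{equation}
Otherwise $t_J=T$, and the variable equals $e^{-\la Z_T,f\ra}$. Then
\eqref{eq:second} bounds its second difference by
$\|f\|_\infty^2\theta^2+O(h^\infty)$, so \eqref{eq:term} still holds.

\emph{The freezing errors.}
Let $c\subset Q_j$ be a cell. By \eqref{eq:cover}, $|\bar a_j(c)|\lesssim L$. Under
$\E_a$, the mean of $Z_{t_j}(c)/\ell$ differs from $\bar a_j(c)$ by at most
$2\theta/\ell$. Lemma~\ref{lem:conc} with $g=\one_c/\ell$ shows that
\[
 \big|Z_{t_j}(c)/\ell-\bar a_j(c)\big|\lesssim L^2\varrho_j^{1/2}
 \quad\text{w.o.p.}
\]
By \eqref{eq:obs}, the same bound holds for $|\ell n_j(c)-\bar a_j(c)|$. A union
bound over the cells and the H\"older continuity of $\gamma$ give, w.o.p.,
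\begin{equation}\label{eq:close}
 |\Gamma^*-G|\le L^3\varrho_j^{\beta/2}
 \quad\text{on }(t_{j+1},t_{j+2}]\times Q_j.
\end{equation}

Define $\Xi_j'$ by inserting into the time integral in $\Xi_j$ the indicator that
\eqref{eq:close} holds and that $Z_r$ is $L^5$-regular. For each $r$ this indicator
equals one w.o.p., by Lemma~\ref{lem:reg}. By Lemma~\ref{lem:conc}, the second
moment of the total mass is $\lesssim L^4$. Hence \eqref{eq:crude} and the
Cauchy--Schwarz inequality give $\E_a|\Xi_j-\Xi_j'|=O(h^\infty)$.

The interval $Q_j$ has length $\lesssim L\varrho_j$ and lies in $[-2L^5,2L^5]$. The
definition of $K$ and the second bound in \eqref{eq:cover} yield
\[
 |\Xi'_j|\lesssim h\cdot L^3\varrho_j^{\beta/2}\cdot L\varrho_j\cdot K(L^5).
\]
Moreover, $\Xi_j'$ is a function of $n_j$, $n_{j+1}$ and the path on
$[t_{j+1},t_{j+2}]$. Lemma~\ref{lem:smooth} therefore gives
\[
 v(x)\sum_{j=k}^{J-2}|\E^{(2)}\Xi'_j|
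 \lesssim\theta^2L^7K(L^5)\sum_{j=k}^{J-2}h\,\varrho_j^{-2+\beta/2}
 \lesssim\theta^2L^7\tau^{\beta/4}K(L^5).
\]
In the last step we used $\varrho_j^2\ge(j-k+1)h$ and $(J-k)h\le2\tau$. Insert this
bound and \eqref{eq:term} into \eqref{eq:duh}, divide by $\theta^2$, and use
\eqref{eq:crude}. This proves \eqref{eq:rec}.

\emph{Iteration.}
We may assume $\eta<1$. Choose $\kappa=\eta/3$ and an integer
$p\ge8/(\kappa\beta)$. Let $L=h^{-\eps}$ with $5^p\eps\le1/20$. Apply
\eqref{eq:rec} $p$ times and then use $K(L^{5^p})\lesssim L^{5^p}h^{-2}$. We obtain
\[
 K(L)\lesssim L^{C_p}\big(\tau^{-3/2}+\tau^{p\beta/4}h^{-2}\big)
 \lesssim h^{-C_p\eps-\eta/2},
\]
where $C_p$ depends only on $p$. It remains to choose $\eps_0$ with
$5^p\eps_0\le1/20$ and $C_p\eps_0\le\eta/2$.
\end{proof}

We can now compare a solution with the scheme.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $\eps_0$ from Proposition~\ref{prop:K}. Let $L=h^{-\eps}$ with
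$\eps\le\min(\eps_0/5,\eta/8)$. For every $\alpha<1/2$, Assumption~\ref{ass} gives
\[
 u^i_0(z)\le2u^i_0(z')+C_\alpha|z-z'|^{2\alpha}
 \le2u_0^i(z')+C_\alpha\ell^{2\alpha-1}\big(|z-z'|+\ell\big).
\]
This inequality is preserved by convolution. Taking $\alpha$ close to $1/2$ shows
that $u_0$ is $L$-regular. By Lemma~\ref{lem:reg}, each $u_r$ is $L^5$-regular
w.o.p.

Apply Lemma~\ref{lem:conc} with $g=p_a(z-\cdot)$ and let $a\downarrow0$. It shows
that all moments of $u_r(z)$ are bounded, uniformly in $r\le T$ and $z$. We also
have the mild formulation
\[
 u^i_r(z)=P_ru^i_0(z)+\int_0^r\!\!\int p_{r-a}(z-y)M^i(\mathrm da,\mathrm dy).
\]
The Burkholder--Davis--Gundy inequality then gives the standard estimate, as in
\cite[Section III.4]{Per02},
\[
 \|u_r(z)-u_{r'}(z')\|_{L^q(\Omega)}
 \le C_{q,\alpha}\big(|r-r'|^{1/2}+|z-z'|\big)^\alpha,
 \qquad q<\infty,\ \alpha<\tfrac12.
\]

Observe $u$ from time $s$ on, and define $G$ by \eqref{eq:G} with all components of
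$\Gamma$ equal to $\lambda$. Let $r\in(t_{j+1},t_{j+2}]$ with $t_j\ge s$, and let
$|z|\le2L^5$ lie in the cell $c$. By the last estimate, $u_r(z)$ is within
$L\ell^{1/2}$ of the average of $u_{t_j}$ over $c$, w.o.p. Together with
\eqref{eq:obs}, this gives
\begin{equation}\label{eq:true}
 |\gamma(z,u_r(z))-G(r,z)|\le L^3h^{\beta/4}\quad\text{w.o.p.},
\end{equation}
uniformly in such $r$ and $z$.

By \eqref{eq:error}, the left-hand side of \eqref{eq:rate} is at most
\[
 \frac12\sum_i\E\int_s^T\!\!\int u_r^i(z)\,
 \big|\gamma_i(z,u_r(z))-G_i(r,z)\big|\,
 \big|D_i^2U(r,u_r,G)(z)\big|\dd z\dd r.
\]
We discard three parts of this integral. The first is the event that $u_r$ is not
$L^5$-regular. The second is the region $|z|>2L^5$, which otherwise carries mass at
most $e^{-L^5}$. The third is the event that \eqref{eq:true} fails at a point
$(r,z)$ with $r>s+h$ and $|z|\le2L^5$. Each part is $O(h^\infty)$, by
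\eqref{eq:crude}, Fubini's theorem and the moment bounds.

On the remaining set, $|D^2_iU(z)|\le K(L^5)/v_i^{u_r}(z)$. We use
\eqref{eq:cover}, and on $[s,s+h]$ we bound the difference of the rates by
$\Lambda$. The total is
\[
 \lesssim K(L^5)\,L^5\big(h+L^3h^{\beta/4}\big)+O(h^\infty)
 \lesssim h^{\beta/4-2\eta}.
\]
Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Uniqueness in law}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $u$ and $\tilde u$ be solutions of \eqref{eq:main} with initial value $u_0$.
Let $0=T_0<T_1<T_2<\cdots$ be dyadic times. We show by induction on $p$ that
$(u_{T_0},\dots,u_{T_p})$ and $(\tilde u_{T_0},\dots,\tilde u_{T_p})$ have the same
law. This is clear for $p=0$.

Assume it for $p-1$. Let $F$ be a bounded Borel function of $p$ elements of
$\cM^m$, and let the $f_i\ge0$ be bounded and continuous. Theorem~\ref{thm:rate}
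with $s=T_{p-1}$ and $T=T_p$ gives
\[
 \E\Big[F(u_{T_0},\dots,u_{T_{p-1}})\,e^{-\la u_{T_p},f\ra}\Big]
 =\lim_{h\to0}\E\Big[F(u_{T_0},\dots,u_{T_{p-1}})\,U^h(T_{p-1},u_{T_{p-1}})\Big].
\]
The same identity holds for $\tilde u$, with the same functions $U^h$. The
right-hand sides agree by the induction hypothesis. Laplace functionals determine
the law, so the induction is complete. Both fields are jointly continuous, and
therefore their laws coincide.

Now let $u$ solve the equation with drift $b_i(x,u)u^i$, and let $M^i$ be its
martingale measures. Fix $T$ and put
\[
 N_t=\sum_i\int_0^t\!\!\int\frac{b_i}{\gamma_i}(z,u_r(z))\,
 M^i(\mathrm dr,\mathrm dz),\qquad
 \mathcal E_t=\exp\big(-N_t-\tfrac12[N]_t\big).
\]
Let $\zeta_q$ be the first time at which the total mass $\sum_i|u^i_t|$ reaches
$q$. Since $[N]_t\lesssim\int_0^t\sum_i|u^i_r|\dd r$, the measure
$\mathbb Q_q=\mathcal E_{T\wedge\zeta_q}\PP$ is a probability. Under it, the total
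mass stopped at $\zeta_q$ is a nonnegative local martingale. Hence
\[
 \E\,\mathcal E_T\ge\mathbb Q_q(\zeta_q>T)\ge1-q^{-1}\sum_i|u^i_0|.
\]
Letting $q\to\infty$ shows that $\mathbb Q=\mathcal E_T\PP$ is a probability
equivalent to $\PP$.

By the Girsanov theorem, $u$ solves \eqref{eq:main} on $[0,T]$ under $\mathbb Q$.
Its law under $\mathbb Q$ is therefore unique. Finally,
$\mathrm d\PP/\mathrm d\mathbb Q=\exp(\tilde N_T-\frac12[\tilde N]_T)$, where
$\tilde N$ is the integral of $b/\gamma$ against the martingale measures of
\eqref{eq:main}. These are constructed from $u$ alone. The law of $u$ under
$\mathbb Q$ thus determines its law under $\PP$.
\end{proof}

\appendix
\section{Auxiliary proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
Put $q=t^{-1/2}$ and $g(y)=(y^{-2}+q^2)e^{-qy}$ for $y>0$. Then
\[
 g''=\big(6y^{-4}+4qy^{-3}+q^2y^{-2}+q^4\big)e^{-qy}\le12q^2g+12e^2g^2,
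\]
as one sees by treating $qy\ge1$ and $qy\le1$ separately. Hence
$w(r,y)=12e^2\lambda^{-1}e^{6q^2r}g(y)$ satisfies
\begin{equation}\label{eq:super}
 \partial_rw\ge\tfrac12\partial_y^2w-\tfrac\lambda2w^2.
\end{equation}
For $A>0$ let $w_A=\psi(w)$ for $y>0$, where $\psi(w)=w/(1+w/A)$, and let $w_A=A$
for $y\le0$. The function $\psi$ is increasing and concave, and
$\psi'(w)w^2=\psi(w)^2$. So $w_A$ also satisfies \eqref{eq:super}. It is bounded
and $C^1$, with bounded and piecewise continuous second derivative in $y$.

Let $z_0=x+a+y$, with $y$ as in the lemma. Since the rate is at least $\lambda$,
It\^o's formula shows that
\[
 1-\exp\big(-\la Y_r,w_A(t-r,z_0-\cdot)\ra\big),\qquad r\le t,
\]
is a nonnegative supermartingale. Its initial value is
$\lesssim|\nu|t^{-1}e^{-y/\sqrt t}$, uniformly in $A$. If $Y_r([z_0,\infty))>0$ for
some $r\le t$, then its supremum exceeds $1/2$ for all large $A$. The maximal
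inequality and the limit $A\uparrow\infty$ bound the probability of this event. The
other side is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We omit the type index. Lemma~\ref{lem:conc} with $g=1$ gives $|X_t|\lesssim L^2$
w.o.p. Also $\E\la X_t,e^{|\cdot|}\ra\lesssim e^{3L}$, so
$\la X_t,e^{|\cdot|}\ra\le e^{4L}$ w.o.p. Both bounds also hold at time $t'$.

For a fixed $z$, Lemma~\ref{lem:conc} with $g=p_{r_0}(z-\cdot)$ gives the
inequality in (i) at $z$, w.o.p. and with $L/2$ in place of $L$. We take a union
bound over $z\in h^{10}\mathbb Z\cap[-7L,7L]$. The functions $v_t$ and
$P_{t-t'}v_{t'}$ have Lipschitz constants $\lesssim L^2/r_0$, so the inequality
extends to $[-6L,6L]$. For $|z|>6L$, both functions are
$\lesssim r_0^{-1/2}e^{-2L}$. This proves (i).

For (ii), we use (i) for the times $s$ and $t-4^qh\ge s$, $q\ge0$. There are
$O(\log(1/h))$ such times. For each of them, (i) gives
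\begin{equation}\label{eq:two}
 v_t\le2P_{t-t'}v_{t'}+2L^2\sqrt{t-t'+h},\qquad
 P_{t-t'}v_{t'}\le2v_t+2L^2\sqrt{t-t'+h}.
\end{equation}
The choice $t'=s$ shows that $v_t\lesssim L^2$. In the same way,
$v_{t'}\lesssim L^2$ w.o.p.\ at all the times under consideration.

Given $z$ and $z'$, put $d=|z-z'|+\ell$. Choose $a=4^qh$ with
$Ld\le\sqrt a\le2Ld$. If $a>t-s$, take $t'=s$. The last regularity condition is
preserved by convolution, so
\[
 P_{t-s}v_s(z)\le3L\big(P_{t-s}v_s(z')+d\big).
\]
If $a\le t-s$, take $t'=t-a$. For $|z-y|\le L\sqrt a$ we have
\[
 \frac{p_a(z-y)}{p_a(z'-y)}\le\exp\Big(\frac{d(2|z-y|+d)}{2a}\Big)\le e^2.
\]
The other values of $y$ contribute $\lesssim L^2e^{-L^2/2}$ to $P_av_{t'}(z)$.
Thus
\[
 P_av_{t'}(z)\le e^2P_av_{t'}(z')+\ell.
\]
In both cases $\sqrt{t-t'+h}\lesssim Ld$, and \eqref{eq:two} gives
$v_t(z)\lesssim Lv_t(z')+L^4d$. For small $h$, all three conditions of
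$L^5$-regularity follow.
\end{proof}

\end{document}
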